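\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ques}[equation]{Question}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Instability of general direct images]{Frobenius direct images, Picard sheaves and a uniform bound towards Beauville's conjecture}
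\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a covering of degree $n$ between smooth projective curves in characteristic zero. Assume that $X$ has genus $g\geq 2$, and let $R$ be the degree of the ramification divisor. Beauville conjectured that the direct image $f_*E$ of a general vector bundle is stable. We do not prove the conjecture, but we prove it up to an explicit additive error: for every covering, and in every rank and degree, the Harder--Narasimhan polygon of $f_*E$ rises at most $\frac12+\frac{R}{4n(g-1)}$ above the semistable polygon. In particular the error is bounded independently of $n$ for coverings with a given number of branch points. If $R\leq 2n(g-1)$, then every subbundle $W\subset f_*E$ satisfies $\deg W\leq\lceil \rk(W)\mu(f_*E)\rceil$. The proof reduces modulo a large prime and tests $f_*E$ against the Frobenius direct image of a line bundle.
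\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the results}
Let $f:Y\to X$ be a finite morphism of degree $n$ between connected smooth projective curves over an algebraically closed field $k$ of characteristic zero. We write $g$ and $G$ for the genera of $X$ and $Y$, and $R$ for the degree of the ramification divisor. Throughout the paper $g\geq 2$, and we put
$$N=n(g-1),\qquad\text{so that}\qquad G-1=N+\frac R2 .$$

Beauville \cite{B1}, \cite{B2} conjectured that $f_*E$ is stable when $E$ is a general vector bundle on $Y$. He proved this for \'etale coverings, and for line bundles $E$ when $n$ or $|\chi(E)|$ is small in terms of $g$. For spectral coverings and line bundles the statement goes back to \cite{BNR}. The analogue for the Frobenius morphism in characteristic $p$ is the subject of \cite{LP}, \cite{MP} and \cite{Sun}. Coskun, Larson and Vogt \cite{CLV1} proved the conjecture for a general member of each component of the Hurwitz space. Their proof degenerates the covering, so it does not apply to a prescribed $f$. The case of an arbitrary covering is recorded as open in their survey \cite{CLV2}.

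We measure the failure of semistability of a vector bundle $V$ by
$$e(V)=\max_{W\subset V}\ \bigl(\deg W-\rk(W)\,\mu(V)\bigr)\ \geq 0 .$$
This is the height of the Harder--Narasimhan polygon of $V$ above the segment joining its endpoints. It vanishes exactly when $V$ is semistable. For a line bundle $L$, pulling back to a Galois closure gives the elementary estimates
\begin{equation}\label{elementary}
e(f_*L)\leq \frac R4,\qquad \mu_{max}(f_*L)-\mu(f_*L)\leq\frac{R}{2n}
\end{equation}
(see Remark \ref{galois}). Along a tower of coverings with a fixed branch locus, the first bound typically grows linearly with $n$ and the second does not tend to zero. Our main result divides the first bound by $n(g-1)$, at the cost of an additive term $\frac12$.

\begin{thm}\label{main}
Let $f:Y\to X$ be any covering as above, and let $E$ be a general vector bundle of rank $r\geq1$ and of any given degree on $Y$. Put $V=f_*E$.
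\begin{enumerate}
\item We have
$$e(V)\ \leq\ \frac{r(G-1)+1}{2(rN+1)}\ \leq\ \frac12+\frac{R}{4n(g-1)} .$$
\item Every slope $\mu_i$ of the Harder--Narasimhan filtration of $V$ satisfies
$$|\mu_i-\mu(V)|\ \leq\ \Bigl(1+\frac GN\Bigr)\frac{1+\log n}{nr}.$$
\end{enumerate}
\end{thm}

No assumption is made on the curve $X$, on the position of the branch points or on the monodromy group. A covering with $b$ branch points has $R\leq b(n-1)$. If $R\leq 2N$, then the first bound in (1) is smaller than $1$. We therefore obtain the following.

\begin{cor}\label{cor}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}
\item If $f$ has at most $b$ branch points, then $e(V)\leq\frac12+\frac{b}{4g-4}$, whatever $n$ and $r$ are.
\item If $R\leq 2n(g-1)$, for instance if $f$ has at most $2g-2$ branch points, then every subbundle $W\subset V$ satisfies
$$\deg W\leq\lceil\,\rk(W)\,\mu(V)\,\rceil .$$
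\end{enumerate}
\end{cor}

These statements fall short of Beauville's conjecture, which asks for $\deg W\leq\lceil \rk(W)\mu(V)\rceil-1$ when $0<\rk(W)<\rk(V)$. In the range of Corollary \ref{cor}(2) they miss it by one unit. We do not remove this last unit, and we do not treat a base of genus one.

The proof has two ingredients. Both are phrased in terms of a quantitative form of stability. We call a vector bundle $\cF$ of rank $\rho$ on a curve \emph{$\sigma$-stable} if each subsheaf $A$ of rank $a$ satisfies
$$\deg A\leq a\,\mu(\cF)-\sigma\,\frac{a(\rho-a)}{\rho}.$$
The first ingredient supplies bundles on $X$ whose pull-back has this property with $\sigma$ proportional to the degree of the covering.

\begin{thm}\label{segre}
Let $f:Y\to X$ be a separable covering of degree $n$ in characteristic $p>0$. Let $F$ be the Frobenius morphism of $X$ and $M$ a line bundle on $X$. Then $f^*F_*M$ is $n(g-1)$-stable.
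\end{thm}

For $f=\mathrm{id}$ this is a known estimate for subbundles of $F_*M$; see \cite{LP}, \cite{Sun} and \cite[Section 4.2]{JP}. Our proof is the argument of these papers, based on the oper structure of $F^*F_*M$. What we add is the observation that it survives pull-back by any separable covering, with no loss at the ramification points.

The second ingredient converts $\sigma$-stability into a bound on cohomology. Raynaud \cite{R} showed that a general twist of a semistable bundle can have both $h^0$ and $h^1$ non-zero. We show that this defect is small when $\sigma$ is comparable to the genus.

\begin{thm}\label{twist}
Let $Y$ be a smooth projective curve of genus $G\geq2$ over an algebraically closed field of any characteristic. Let $\cF$ be a $\sigma$-stable bundle of rank $\rho$ on $Y$, with $\sigma>0$, and let $L$ be a general line bundle of any given degree.
\begin{enumerate}
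\item We have
$$\min\bigl(h^0(\cF\otimes L),\,h^1(\cF\otimes L)\bigr)\leq\frac{\rho\,G}{2\sigma+2}.$$
\item Put $\lambda=1+G/\sigma$ and $x=\chi(\cF\otimes L)/\rho$. If $x\leq-\lambda/2$, then
$$h^0(\cF\otimes L)\leq\rho\,\lambda\exp(x/\lambda).$$
\end{enumerate}
\end{thm}

To prove this, we compute the degree of the Picard sheaf of $\cF$ on the two curves $y\mapsto L(-y)$ and $y\mapsto L'(y)$ in the Picard variety. Restriction to this pair of curves is the device used by Ein and Lazarsfeld \cite{EL} to prove stability of Picard bundles. Here we use it in the range where the Picard sheaf need not be locally free. The two degrees are equal, and this gives a second order difference inequality for the generic value of $h^0(\cF\otimes L)$ as a function of $\deg L$.

Theorem \ref{main} then follows by reduction modulo $p$. A subbundle of $f_*L$ whose degree exceeds the semistable bound by $e$ produces about $pe$ sections of $f^*F_*M\otimes L$, where $M$ is chosen to make the Euler characteristic almost zero. We compare this with Theorem \ref{twist} and let $p$ tend to infinity.

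\section{Generalities}

\subsection{Harder--Narasimhan polygons}
The maximum def\/ining $e(V)$ is attained on a term of the Harder--Narasimhan filtration. Passing to annihilators shows that $e(V^*)=e(V)$.

Consider a family of vector bundles on smooth projective curves over a noetherian base. The set of points whose geometric fibre contains a subsheaf of given rank and degree is the image of a relative Quot-scheme, hence is closed. The Harder--Narasimhan polygon rises under specialization, and it is constant on a dense open subset of an irreducible base \cite{Sh}. Moreover, the moduli stack of bundles of given rank and degree on $Y$ is irreducible. So it suffices to prove each estimate of Theorem \ref{main} for one bundle $E$ of each rank and degree.

\begin{rem}\label{galois}
Let $h:Z\to X$ be a Galois closure of $f$. Then $h^*f_*L$ embeds in the direct sum of the $n$ conjugate pull-backs of $L$ to $Z$. Hence $\mu_{max}(f_*L)\leq\deg L/n$. Since $\deg f_*L=\deg L-R/2$, a subbundle $W$ of rank $w$ satisfies $\deg W-w\mu(f_*L)\leq wR/2n$. The duality
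\begin{equation}\label{duality}
(f_*L)^*\cong f_*(L^{-1}\otimes K_Y\otimes f^*K_X^{-1})
\end{equation}
gives the bound $(n-w)R/2n$ for the same quantity. This proves \eqref{elementary}.
\end{rem}

\subsection{\'Etale direct images}
The following lemma is standard.

\begin{lem}\label{etale}
Let $\pi:X'\to X$ be a connected \'etale covering of degree $m$, and let $V$ be a vector bundle on $X'$. Then $e(\pi_*V)=e(V)$. The Harder--Narasimhan slopes of $\pi_*V$ are those of $V$ divided by $m$.
\end{lem}

\begin{proof}
The exact functor $\pi_*$ preserves degrees and multiplies ranks by $m$. Let $V_0$ be semistable. The pull-back of $\pi_*V_0$ to a Galois closure is a direct sum of conjugate pull-backs of $V_0$, which are semistable of equal slope. So $\pi_*V_0$ is semistable. Thus $\pi_*$ carries the Harder--Narasimhan filtration of $V$ to that of $\pi_*V$, and both assertions follow.
\end{proof}

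\subsection{The canonical filtration}
Let $X$ be a curve over an algebraically closed field of characteristic $p>0$, with absolute Frobenius morphism $F$. For any vector bundle $T$, the bundle $F^*T$ has a canonical connection $\nabla$, characterized by the fact that it kills the local sections coming from $T$. For a line bundle $M$, the bundle $F_*M$ has rank $p$ and $\chi(F_*M)=\chi(M)$. Hence
\begin{equation}\label{slopeFM}
\mu(F_*M)=\frac{\deg M+(p-1)(g-1)}{p}.
\end{equation}

\begin{thm}[{\cite[Section 5.3]{JRXY}; see also \cite{Sun}, \cite[Section 3.1]{JP}}]\label{oper}
There is a filtration by subbundles
$$0=V_p\subset V_{p-1}\subset\dots\subset V_0=F^*F_*M$$
with $V_i/V_{i+1}\cong M\otimes K_X^{i}$ for $0\leq i\leq p-1$. For $1\leq i\leq p-1$ we have $\nabla(V_i)\subset V_{i-1}\otimes K_X$, and the induced map
$$V_i/V_{i+1}\lra (V_{i-1}/V_i)\otimes K_X$$
is an isomorphism.
\end{thm}

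\section{Pull-backs of Frobenius direct images}

\subsection{Proof of Theorem \ref{segre}}
Put $\cF=f^*F_*M$ and let $F_Y$ be the absolute Frobenius morphism of $Y$. Since $f\circ F_Y=F\circ f$, we have
$$F_Y^*\cF=f^*(F^*F_*M).$$
The canonical connection on the left is the pull-back of the canonical connection on $F^*F_*M$. Indeed, both kill the local sections coming from $F_*M$, and these generate the bundle. By Theorem \ref{oper}, this connection induces for $1\leq i\leq p-1$ the composite
\begin{equation}\label{gr}
f^*(V_i/V_{i+1})\stackrel{\sim}{\lra} f^*(V_{i-1}/V_i)\otimes f^*K_X\lra f^*(V_{i-1}/V_i)\otimes K_Y .
\end{equation}
It is an injective map of sheaves, because $f$ is separable.

Let $A\subset\cF$ be a subsheaf of rank $a$. As $F_Y$ is flat, $F_Y^*A$ is a subsheaf of $F_Y^*\cF$, and it is preserved by the connection. Put $A_i=F_Y^*A\cap f^*V_i$. Then $A_i/A_{i+1}$ is a subsheaf of the line bundle $f^*(M\otimes K_X^i)$. The map \eqref{gr} sends it injectively into $(A_{i-1}/A_i)\otimes K_Y$. So if $A_i/A_{i+1}$ is non-zero and $i\geq1$, then $A_{i-1}/A_i$ is non-zero. Hence the non-zero quotients are exactly those with $0\leq i\leq a-1$. Adding their degrees gives
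$$p\deg A\leq\sum_{i=0}^{a-1}n\bigl(\deg M+i(2g-2)\bigr)=na\bigl(\deg M+(a-1)(g-1)\bigr).$$
By \eqref{slopeFM} we have $pa\,\mu(\cF)=na\bigl(\deg M+(p-1)(g-1)\bigr)$. Subtracting and dividing by $p$, we get
$$\deg A\leq a\,\mu(\cF)-n(g-1)\frac{a(p-a)}{p}.$$
This proves the theorem.\qed

\section{Picard sheaves and general twists}

In this section $Y$, $\cF$, $\rho$ and $\sigma$ are as in Theorem \ref{twist}. Note that $\sigma$-stability is unchanged by tensoring with a line bundle.

\subsection{Restriction to curves}
Fix a point $y_0\in Y$. Let $\cP$ be the Poincar\'e bundle on $Y\times\Pic^d(Y)$ which is trivial on $\{y_0\}\times\Pic^d(Y)$. We write $\pi$ for the projection of a product $Y\times S$ onto its second factor. We define
$$\cH_d=\pi_*\bigl((\cF\boxtimes\cO)\otimes\cP\bigr),\qquad m_d=\min_{L\in\Pic^d(Y)}h^0(\cF\otimes L).$$
The sheaf $\cH_d$ has rank $m_d$. Let $U_d\subset\Pic^d(Y)$ be the dense open set on which the minimum is attained.

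\begin{lem}\label{basechange}
There is a closed subset $Z_d\subset\Pic^d(Y)$ of codimension at least two with the following property. Let $c:C\to\Pic^d(Y)$ be a morphism from a connected smooth projective curve, whose image avoids $Z_d$ and meets $U_d$. Then $\cH_d$ is locally free along $c(C)$, and
$$c^*\cH_d\cong\pi_*\bigl((\cF\boxtimes\cO)\otimes(1\times c)^*\cP\bigr).$$
\end{lem}

\begin{proof}
Choose a map of vector bundles $\phi:\cK^0\to\cK^1$ on $\Pic^d(Y)$ which computes the cohomology of $(\cF\boxtimes\cO)\otimes\cP$ after every base change. Then $\cH_d=\ker\phi$. The image of $\phi$ is torsion-free, so it is locally free outside a closed set $Z_d$ of codimension at least two. Away from $Z_d$, the sheaf $\cH_d$ is a subbundle of $\cK^0$. Hence $c^*\cH_d$ is a subbundle of $c^*\cK^0$ contained in $\ker c^*\phi$. Both have rank $m_d$, because $c(C)$ meets $U_d$. So they are equal.
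\end{proof}

\begin{prop}\label{twocurves}
Let $L\in\Pic^{d+1}(Y)$ and $L'\in\Pic^{d-1}(Y)$ be general. Then there are subsheaves
$$A\subset\cF\otimes L,\qquad B\subset\cF\otimes L'\otimes K_Y^{-1}$$
with $\rk(A)=m_{d+1}-m_d$ and $\rk(B)=m_d-m_{d-1}$, such that
$$\deg A+\deg B=2m_d .$$
\end{prop}

\begin{proof}
Consider the two maps $c_-,c_+:Y\to\Pic^d(Y)$ given by
$$c_-(y)=L(-y),\qquad c_+(y)=L'(y).$$
The line bundles $L$ for which $c_-(Y)$ meets $Z_d$ form a set of dimension at most $\dim Z_d+1<G$, and likewise for $L'$. So for general $L$ and $L'$, Lemma \ref{basechange} applies to both maps. We may also assume that $L\in U_{d+1}$ and $L'\in U_{d-1}$.

The involution $\xi\mapsto L\otimes L'\otimes\xi^{-1}$ of $\Pic^d(Y)$ exchanges $c_-$ and $c_+$. It acts trivially on the N\'eron--Severi group, since translations and multiplication by $-1$ on an abelian variety do. Applying this to $\det\cH_d$ we get
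\begin{equation}\label{equal}
\deg c_-^*\cH_d=\deg c_+^*\cH_d .
\end{equation}
We now compute both sides. Let $\Delta\subset Y\times Y$ be the diagonal. The normalization of $\cP$ gives
\begin{align*}
(1\times c_-)^*\cP&=\bigl(L\boxtimes\cO(y_0)\bigr)(-\Delta),\\
(1\times c_+)^*\cP&=\bigl(L'\boxtimes\cO(-y_0)\bigr)(\Delta).
\end{align*}
Push forward the sequence $0\to\cO(-\Delta)\to\cO\to\cO_\Delta\to0$ twisted by $(\cF\otimes L)\boxtimes\cO$. By Lemma \ref{basechange} we obtain an exact sequence
$$0\lra (c_-^*\cH_d)(-y_0)\lra H^0(\cF\otimes L)\otimes\cO_Y\lra\cF\otimes L .$$
Let $A$ be the image of the last map. It has rank $m_{d+1}-m_d$, and
$$\deg A=m_d-\deg c_-^*\cH_d .$$
In the same way, the sequence $0\to\cO\to\cO(\Delta)\to\cO_\Delta(\Delta)\to0$ gives
$$0\lra H^0(\cF\otimes L')\otimes\cO_Y\lra(c_+^*\cH_d)(y_0)\lra\cF\otimes L'\otimes K_Y^{-1}.$$
Let $B$ be the image of the last map. It has rank $m_d-m_{d-1}$, and
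$$\deg B=m_d+\deg c_+^*\cH_d .$$
We conclude by adding the two formulas and using \eqref{equal}.
\end{proof}

\subsection{A difference inequality}
We normalize by the rank and put
$$h_d=\frac{m_d}{\rho},\qquad \chi_d=\mu(\cF)+d+1-G,\qquad h'_d=h_d-\chi_d,\qquad\alpha_d=h_d-h_{d-1}.$$
Thus $\rho h_d$ and $\rho h'_d$ are the generic values of $h^0$ and $h^1$ in degree $d$. Twisting by a point shows that $0\leq\alpha_d\leq1$. We have $h_d=0$ for $d\ll0$ and $h'_d=0$ for $d\gg0$. Hence $\alpha_d=0$ for $d\ll0$, $\alpha_d=1$ for $d\gg0$, and
\begin{equation}\label{sums}
h_d=\sum_{j\leq d}\alpha_j,\qquad h'_d=\sum_{j>d}(1-\alpha_j).
\end{equation}
We write $q(\alpha)=\alpha(1-\alpha)$.

\begin{prop}\label{difference}
For every integer $d$,
\begin{equation}\label{key}
2\min(h_d,h'_d)+\sigma\bigl(q(\alpha_d)+q(\alpha_{d+1})\bigr)\ \leq\ G\,(\alpha_{d+1}-\alpha_d).
\end{equation}
In particular the sequence $(\alpha_d)$ is non-decreasing.
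\end{prop}

\begin{proof}
Take $A$ and $B$ as in Proposition \ref{twocurves}. The bundles containing them have slopes
$$\mu(\cF\otimes L)=\chi_d+G,\qquad\mu(\cF\otimes L'\otimes K_Y^{-1})=\chi_d-G .$$
Both bundles are $\sigma$-stable, so
\begin{align*}
\deg A/\rho&\leq\alpha_{d+1}(\chi_d+G)-\sigma q(\alpha_{d+1}),\\
\deg B/\rho&\leq\alpha_{d}(\chi_d-G)-\sigma q(\alpha_{d}).
\end{align*}
The left hand sides add up to $2h_d$. With $\bar\alpha=(\alpha_d+\alpha_{d+1})/2$ we obtain
$$2(h_d-\bar\alpha\chi_d)+\sigma\bigl(q(\alpha_d)+q(\alpha_{d+1})\bigr)\leq G(\alpha_{d+1}-\alpha_d).$$
Finally $h_d-\bar\alpha\chi_d=(1-\bar\alpha)h_d+\bar\alpha h'_d\geq\min(h_d,h'_d)$.
\end{proof}

\subsection{Proof of Theorem \ref{twist}}
Fix $d$ and put $u=\min(h_d,h'_d)$. We sum \eqref{key} over all indices. Only finitely many terms are non-zero, and the right hand side telescopes to $G$. All terms on the left are non-negative, so
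$$2u+2\sigma\sum_{j\in\ZZ}q(\alpha_j)\leq G .$$
By monotonicity, $q(\alpha_j)\geq(1-\alpha_d)\alpha_j$ for $j\leq d$, and $q(\alpha_j)\geq\alpha_d(1-\alpha_j)$ for $j>d$. Using \eqref{sums} we get
$$\sum_{j\in\ZZ}q(\alpha_j)\geq(1-\alpha_d)h_d+\alpha_dh'_d\geq u .$$
Hence $(2+2\sigma)u\leq G$, which is part (1).

For part (2), put $\kappa=1-1/\lambda=G/(G+\sigma)$. Let $d_0$ be the largest integer with $\alpha_{d_0}\leq\frac12$.

If $j<d_0$, then $\alpha_j\leq\alpha_{j+1}\leq\frac12$. So $q(\alpha_j)$ and $q(\alpha_{j+1})$ are both at least $\alpha_j/2$. By \eqref{key} we have $\sigma\alpha_j\leq G(\alpha_{j+1}-\alpha_j)$, that is,
\begin{equation}\label{left}
\alpha_j\leq\kappa\,\alpha_{j+1}\qquad(j<d_0).
\end{equation}
If $j>d_0$, then $\frac12<\alpha_j\leq\alpha_{j+1}$. So $q(\alpha_j)$ and $q(\alpha_{j+1})$ are both at least $(1-\alpha_{j+1})/2$, and \eqref{key} gives
\begin{equation}\label{right}
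1-\alpha_{j+1}\leq\kappa\,(1-\alpha_j)\qquad(j>d_0).
\end{equation}
From \eqref{sums} and \eqref{right} we get $h'_{d_0}\leq\lambda/2$, and therefore $\chi_{d_0}\geq-\lambda/2$.

Now assume $\chi_d\leq-\lambda/2$. Then
$$d_0-d=\chi_{d_0}-\chi_d\geq-\frac\lambda2-\chi_d\geq0 .$$
By \eqref{sums} and \eqref{left}, and since $\kappa\leq\exp(-1/\lambda)$,
$$h_d\leq\frac\lambda2\,\kappa^{d_0-d}\leq\frac\lambda2\exp\Bigl(\frac12+\frac{\chi_d}{\lambda}\Bigr)\leq\lambda\exp\Bigl(\frac{\chi_d}{\lambda}\Bigr).$$
This is part (2).\qed

\section{The instability of general direct images}

\subsection{Line bundles in positive characteristic}

\begin{prop}\label{charp}
Let $f:Y\to X$ be a separable covering of degree $n\geq2$ over an algebraically closed field of characteristic $p>0$, and put $\lambda=1+G/N$. Let $d,w,v$ be integers with $1\leq w\leq n$. Assume that $f_*L$ contains a subsheaf of rank $w$ and degree $v$ for every $L\in\Pic^d(Y)$. Let $\mu$ be the common slope of the bundles $f_*L$. Then
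$$v-w\mu\leq\frac{G}{2N+2}+\frac np\qquad\text{and}\qquad\frac vw-\mu\leq\frac{\lambda(1+\log n)}{n}+\frac1p .$$
\end{prop}

\begin{proof}
Let $M$ be a line bundle on $X$ and put $\cF=f^*F_*M$. This bundle has rank $p$ and is $N$-stable by Theorem \ref{segre}. Let $L\in\Pic^d(Y)$ be general, and let $W\subset f_*L$ have rank $w$ and degree $v$. The projection formula gives
$$H^i(Y,\cF\otimes L)=H^i(X,F_*M\otimes f_*L).$$
For any bundle $T$ on $X$, Riemann--Roch gives $\chi(F_*M\otimes T)=p\deg T+\rk(T)\chi(M)$. Thus
$$x:=\frac{\chi(\cF\otimes L)}{p}=n\mu+\frac np\,\chi(M).$$
By choosing $\deg M$, we can place $x$ in any prescribed half-open interval of length $n/p$. Since $F_*M\otimes W$ is a subsheaf of $F_*M\otimes f_*L$, we have
\begin{equation}\label{lower}
\frac{h^0(\cF\otimes L)}{p}\geq\frac{\chi(F_*M\otimes W)}{p}=v-w\mu+\frac wn\,x .
\end{equation}

First choose $M$ with $0\leq x<n/p$. Then $h^1(\cF\otimes L)\leq h^0(\cF\otimes L)$. By \eqref{lower} and Theorem \ref{twist}(1),
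$$v-w\mu-\frac np\leq\frac{h^0(\cF\otimes L)}{p}-x=\frac{h^1(\cF\otimes L)}{p}\leq\frac{G}{2N+2}.$$
This is the first inequality.

Next choose $M$ with $-\lambda\log n-n/p<x\leq-\lambda\log n$. Since $\log n\geq\log2>\frac12$, Theorem \ref{twist}(2) applies. Together with \eqref{lower} it gives
$$w\Bigl(\frac vw-\mu+\frac xn\Bigr)\leq\lambda\exp(x/\lambda)\leq\frac\lambda n .$$
As $w\geq1$, we conclude that
$$\frac vw-\mu\leq\frac{\lambda-x}{n}\leq\frac{\lambda(1+\log n)}{n}+\frac1p .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main} for line bundles}\label{rankone}
We return to characteristic zero. The case $n=1$ is trivial, so we assume $n\geq2$. Fix $d$. Let $w$ and $v$ be the rank and the degree of a non-zero term of the Harder--Narasimhan filtration of $f_*L$, for $L$ general in $\Pic^d(Y)$, and put $\mu=\mu(f_*L)$.

We choose an integral scheme $S$, the spectrum of a finitely generated subring of $k$, over which the situation has a model. This consists of smooth projective curves $\cX$ and $\cY$ over $S$ with geometrically connected fibres, a finite flat morphism $\cY\to\cX$ of degree $n$ inducing $f$, and a section of $\cY\to S$. The scheme $P=\Pic^d_{\cY/S}$ is smooth over $S$, so its generic fibre is dense in it. The direct image of a Poincar\'e bundle is a vector bundle $\cV$ on $\cX\times_SP$.

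Let $\Sigma\subset P$ be the set of points at which the geometric fibre of $\cV$ contains a subsheaf of rank $w$ and degree $v$. It is closed, being the image of a relative Quot-scheme. By the choice of $(w,v)$, it contains a dense subset of the generic fibre of $P\to S$. Hence $\Sigma=P$.

The scheme $S$ has geometric points of arbitrarily large positive characteristic $p$. At such a point with $p>n$ the covering is separable, and it has the same invariants $n$, $g$ and $G$. Since $\Sigma=P$, Proposition \ref{charp} applies to it. The integers $d,w,v$ do not depend on $p$. Letting $p$ tend to infinity, we obtain
$$e(f_*L)\leq\frac{G}{2N+2},\qquad\mu_{max}(f_*L)-\mu\leq\Bigl(1+\frac GN\Bigr)\frac{1+\log n}{n}.$$
These inequalities hold in every degree $d$. By \eqref{duality}, the dual of $f_*L$ is again the direct image of a general line bundle. So $\mu-\mu_{min}(f_*L)$ satisfies the second bound as well.

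Finally, $G-1\geq N$ gives, for every $r\geq1$,
\begin{equation}\label{compare}
\frac{r(G-1)+1}{2(rN+1)}\leq\frac{G-1}{2N}=\frac12+\frac{R}{4N}.
\end{equation}
This proves the theorem for $r=1$.\qed

\subsection{Proof of Theorem \ref{main} in arbitrary rank}
We factor $f$ as
$$Y\stackrel{f_1}{\lra}X_1\stackrel{f_0}{\lra}X,$$
where $f_0$ is the \'etale covering defined by the image of $\pi_1(Y)$ in $\pi_1(X)$. Then $f_1$ is surjective on \'etale fundamental groups. Put $n_i=\deg f_i$, so that $n=n_0n_1$.

Let $X'\to X_1$ be a connected cyclic \'etale covering of degree $r$. The curve $Y'=Y\times_{X_1}X'$ is connected, and $\tau:Y'\to Y$ is \'etale of degree $r$. The covering $f':Y'\to X'$ has degree $n_1$, and its invariants are
$$G'=r(G-1)+1,\qquad N'=n_1\bigl(g(X')-1\bigr)=rN .$$
Let $L$ be a general line bundle of degree $d$ on $Y'$. Then $E=\tau_*L$ has rank $r$ and degree $d$. Moreover
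$$f_*E=\varpi_*(f'_*L),$$
where $\varpi:X'\to X$ is \'etale of degree $rn_0$. By Lemma \ref{etale} and section \ref{rankone},
$$e(f_*E)=e(f'_*L)\leq\frac{G'}{2N'+2}=\frac{r(G-1)+1}{2(rN+1)}.$$
For the same reasons, each Harder--Narasimhan slope of $f_*E$ differs from $\mu(f_*E)$ by at most
$$\frac{1}{rn_0}\Bigl(1+\frac{G'}{N'}\Bigr)\frac{1+\log n_1}{n_1}\ \leq\ \Bigl(1+\frac GN\Bigr)\frac{1+\log n}{nr}.$$
So both estimates hold for one bundle of rank $r$ and degree $d$, and therefore for the general one. Together with \eqref{compare}, this completes the proof.\qed

\subsection{Proof of Corollary \ref{cor}}
Each branch point contributes at most $n-1$ to $R$, which gives part (1). If $R\leq2N$, then $G-1\leq2N$, and Theorem \ref{main}(1) gives
$$e(V)\leq\frac{2rN+1}{2rN+2}<1 .$$
So $\deg W<\rk(W)\mu(V)+1$ for every subbundle $W$. As $\deg W$ is an integer, part (2) follows.\qed

\begin{rem}
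The hypothesis $g\geq2$ enters through the constant $\sigma=n(g-1)$ of Theorem \ref{segre}. It comes from the gaps $2g-2$ between the degrees of consecutive quotients of the canonical filtration. The ramification enters only through the genus $G$ on the right hand side of \eqref{key}. This is why the bounds depend on $R$ only through the ratio $R/N$.
\end{rem}

\begin{ques}
Is $e(f_*L)$, for general $L$, bounded by an absolute constant for all coverings of curves of genus at least two? Beauville's conjecture predicts that it is zero. By Theorem \ref{main}, along a sequence of coverings for which it tends to infinity, the ratio $R/(n(g-1))$ must also tend to infinity.
\end{ques}

\end{document}
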